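\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{introA}{Theorem \ref{thm:ehrhart}}
\newtheorem*{introB}{Theorem \ref{thm:period}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\bl}{{\boldsymbol\lambda}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\DeclareMathOperator{\mat}{mat}
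\DeclareMathOperator{\bt}{bot}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}

\title{The $(m,n)$-jets of $x^p$ and rational polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Differential ideal, multivariate jet, Hilbert function, rational polytope, Ehrhart quasi-polynomial}

\begin{document}

\begin{abstract}
We determine the Hilbert function of the coordinate ring of the $(m,n)$-jets of $x^p$ for all $m$, $n$, and $p$. The dimension of this ring is the Ehrhart quasi-polynomial of an explicit rational polytope, evaluated at $p-1$. For $n=0$ and $n=2$ we recover the lattice polytopes of Ait El Manssour and Sattelberger. We also prove that the dimension is not a polynomial in $p$ in general. It is not one for $(m,n)=(3,6)$, and the minimal periods that occur are unbounded.
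\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The differential ideal generated by $x^p$ is a meeting point of differential algebra and combinatorics. With one derivation, it leads to identities of Rogers--Ramanujan type \cite{BMS} and to the multiplicity structure of the arc space of a fat point \cite{AEMP}. This article treats two derivations, both truncated at arbitrary orders.

Let $R_{m,n}=\CC[x_{ij}\mid 0\le i\le m,\ 0\le j\le n]$ and $x(s,t)=\sum x_{ij}s^it^j$. For $p\ge1$, let $C_{p,(m,n)}$ be the ideal generated by the coefficients of $x(s,t)^p$. Ait El Manssour and Sattelberger \cite{AEMS} introduced $R_{m,n}/C_{p,(m,n)}$ as the coordinate ring of the \emph{$(m,n)$-jets} of $x^p$. It is the quotient of the ring of partial differential polynomials by the differential ideal generated by $x^p$, $x^{(m+1,0)}$, and $x^{(0,n+1)}$. Their main theorems say that for $n=0$ and for $n=2$, its dimension is the Ehrhart polynomial of a lattice polytope, evaluated at $p-1$. The proofs use a Gr\"obner basis attached to a triangulation $T_{m,n}$ of the $m\times n$ rectangle, and they show that this Gr\"obner basis property fails for $m\ge1$, $n\ge3$, $p\ge2$. It remains to find the dimension for general $(m,n)$ and to decide whether it is always a polynomial in~$p$. We do both.

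\begin{introA}
For all $m,n\ge0$ and $p\ge1$, the number $\dim_\CC(R_{m,n}/C_{p,(m,n)})$ is the number of lattice points in $(p-1)P_{(m,n)}$, where $P_{(m,n)}$ is the rational polytope of Definition~\ref{def:polytope}. In particular, it is a quasi-polynomial in $p$ of degree $(m+1)(n+1)$.
\end{introA}

The polytope is cut out by the inequalities attached to the triangles of $T_{m,n}$ and by further inequalities between adjacent columns, which are redundant for $n\le2$. It cannot be replaced by a lattice polytope in general.

\begin{introB}
Let $m\ge3$ be odd and let $n=(m+2)c-4$ with an integer $c\ge(m+1)/2$. Then every period of the quasi-polynomial $p\mapsto\dim_\CC(R_{m,n}/C_{p,(m,n)})$ is divisible by $m$. In particular, $\dim_\CC(R_{3,6}/C_{p,(3,6)})$ is not a polynomial in $p$, not even for large $p$.
\end{introB}

The first theorem rests on a positive formula for the Hilbert function, Theorem~\ref{thm:formula}. We use the Gordon filtration of Feigin and Stoyanovsky \cite{FS}. For $m\le1$ and without truncation in~$t$, this filtration was analyzed by Feigin, Jimbo, Miwa, Mukhin, and Takeyama \cite{FJMMT}. For $p=2$, the graded pieces of our ring are dual to spaces of sections of line bundles on Hilbert schemes of points of $\PP^1\times\PP^1$. There, Cavey used products of alternating polynomials to solve the untruncated problem, to bound the truncated one from above, and to count sections in the ample range \cite{Cav1,Cav2}. The local statement in Proposition~\ref{prop:graded} combines the methods of these papers. The main new step is the vanishing theorem in Proposition~\ref{prop:vanishing}, which shows that the resulting upper bound is exact for every truncation.

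Section~\ref{sec:jets} computes the Hilbert function, and Section~\ref{sec:polytope} turns the result into a count of lattice points. The insertion procedure used there is a variant of the particle description of Gordon's partitions \cite{War}, and the new inequalities resemble those of Chari and Venkatesh for fusion products \cite{CV}. In Section~\ref{sec:period}, we compute a pole of the generating series using vector bundles on $\PP^1$ with a pencil of skew forms. That approach is inspired by the flips of secant varieties in \cite{Tha,AB,Mar} and by the Pfaffian resolutions of \cite{BE}. We close with two questions.

\section{The Hilbert function of the $(m,n)$-jets}\label{sec:jets}

\subsection{Configurations}
Throughout, we put $k=p-1$, $N=n+2$, and $y_+=\max(y,0)$. A linear form $\ell$ on $(R_{m,n})_d$ is determined by the polynomial $\ell(x(s_1,t_1)\cdots x(s_d,t_d))$. Hence the dual of $(R_{m,n}/C_{p,(m,n)})_d$ is the space $F_{k,d}$ of polynomials that are symmetric in the $d$ points $(s_j,t_j)$, have degree at most $m$ in each $s_j$ and at most $n$ in each $t_j$, and vanish whenever $k+1$ of the points coincide.

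A \emph{configuration} of size $d$ is a tuple $\bl=(\lambda^0,\dots,\lambda^m)$ of partitions of total size $d$. The parts of $\lambda^i$ have \emph{color} $i$, and we set $\lambda^{-1}=\lambda^{m+1}=\emptyset$. Let $e_a(\lambda)$ be the number of parts of $\lambda$ equal to $a$. For $1\le a\le k$, define
\begin{equation}\label{eq:vacancy}
v_{i,a}=aN-2\sum_j\min(a,\lambda^i_j)-\sum_j(a+\lambda^{i-1}_j-k)_+-\sum_j(a+\lambda^{i+1}_j-k)_+ .
\end{equation}
Write $\langle e,v\rangle=h^0(\PP^e,\cO(v))$. This equals $\binom{e+v}{e}$ if $v\ge0$, it equals $0$ if $v<0<e$, and it equals $1$ if $e=0$.

\begin{theorem}\label{thm:formula}
For all $m,n,d\ge0$ and $p\ge1$,
\[
\dim_\CC(R_{m,n}/C_{p,(m,n)})_d=\sum_{\bl}\ \prod_{i=0}^m\prod_{a=1}^k\big\langle e_a(\lambda^i),v_{i,a}\big\rangle ,
\]
where $\bl$ runs over the configurations of size $d$ whose parts are at most $k$.
\end{theorem}

\begin{example}
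For $p=2$ and $n=3$, the total dimensions for $m=0,\dots,4$ are $8$, $28$, $121$, $494$, $2044$. The formula is not visibly symmetric in $m$ and $n$. For $(m,n)=(3,4)$, it gives $2044$ again, from different summands.
\end{example}

The theorem is clear if $k=0$ or $d=0$, so we assume $k,d\ge1$ in the rest of this section.

\subsection{A filtered sheaf}
We regard the unordered tuple $(t_1,\dots,t_d)$ as a point of $\PP^d=(\PP^1)^d/S_d$. Then $F_{k,d}=H^0(\PP^d,\cF)$ for the following coherent sheaf $\cF$. A section over an open set is a polynomial of degree at most $m$ in each $s_j$, whose coefficients are sections of $\cO(n,\dots,n)$ over the preimage of that set, and which is symmetric and vanishes when $k+1$ points coincide. On the chart $\mathbb A^d$ where all $t_j$ are finite, the sections are polynomials with no degree bound in the $t_j$. The sheaf and the filtration below are $SL_2$-equivariant, and the translates of $\mathbb A^d$ cover $\PP^d$. Local statements can therefore be checked on polynomials.

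The \emph{type} of a monomial $s_1^{i_1}\cdots s_d^{i_d}$ is $D=(D_m,\dots,D_0)$, where $D_i=\#\{j\mid i_j=i\}$. We order types lexicographically. Up to renaming variables, the coefficient of this monomial in a section $f$ depends only on $D$. In that coefficient we give $t_j$ the color $i_j$. It is symmetric in the variables of each color.

\begin{lemma}\label{lem:adjacent}
Suppose that all coefficients of $f$ of type larger than $D$ vanish. Then the coefficient $g$ of type $D$ vanishes whenever $k+1$ variables with colors in a set $\{i,i+1\}$ coincide.
\end{lemma}

\begin{proof}
Let these variables be $t_1,\dots,t_{k+1}$. Set the first $k+1$ points equal to $(s,t)$, and take the coefficient of $s^{i_1+\dots+i_{k+1}}\prod_{j>k+1}s_j^{i_j}$. The result is zero. It is also a positive multiple of the restriction of $g$, plus terms in which $\{i_1,\dots,i_{k+1}\}$ is replaced by another multiset with the same sum. Such a multiset has an entry larger than $i+1$, or more entries equal to $i+1$. So these terms have larger type and vanish.
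\end{proof}

For a symmetric polynomial $g$ and a partition $\lambda$ of the number of its variables, let $g|_\lambda$ be the result of setting $\lambda_\alpha$ of the variables equal to $z_\alpha$, for each $\alpha$. The next lemma is standard, cf.~\cite{FJMMT}. The coefficients of $g$ may depend on further variables.

\begin{lemma}\label{lem:divisible}
\textup{(a)} If $g|_\mu=0$ for all $\mu$ lexicographically larger than $\lambda$, then $g|_\lambda$ is divisible by $(z_\alpha-z_\beta)^{2\min(\lambda_\alpha,\lambda_\beta)}$ for $\alpha\ne\beta$.

\textup{(b)} If $g$ vanishes whenever $l+1$ variables equal $y$, then $g|_\lambda$ is divisible by $(z_\alpha-y)^{(\lambda_\alpha-l)_+}$.
\end{lemma}

\begin{proof}
Put $a=\lambda_\alpha$, and let $h(t_1,\dots,t_a)$ be obtained by making the substitution for all parts other than $\alpha$. In (b), every monomial of $h$ in the differences $t_j-y$ involves at least $a-l$ of them, which gives the claim. In (a), assume $a\le b=\lambda_\beta$. Replacing the parts $b,a$ by $b+1,1^{a-1}$ gives a larger partition, so $h$ vanishes at $t_1=z_\beta$. Differentiating this identity in $z_\beta$ and using symmetry shows that $(b+1)\partial h/\partial t_1$ vanishes there too. Hence $\prod_j(t_j-z_\beta)^2$ divides~$h$.
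\end{proof}

The type of a configuration $\bl$ is given by $D_i=|\lambda^i|$. We order all configurations of size $d$ first by type, and then lexicographically by $\lambda^0,\dots,\lambda^m$. Let $\varphi_\bl(f)$ be the coefficient of $f$ of that type, restricted according to $\lambda^i$ in each color $i$. It has one variable $z_\alpha$ for each part $\alpha$. Put
\[
\cF_{\le\bl}=\bigcap_{\bmu>\bl}\ker\varphi_\bmu,\qquad \cF_{<\bl}=\cF_{\le\bl}\cap\ker\varphi_\bl .
\]
These subsheaves filter $\cF$. If $\bl$ has a part larger than $k$, then $\cF_{\le\bl}=\cF_{<\bl}$ by Lemma~\ref{lem:adjacent}. Otherwise, let
\[
Q_\bl=\prod_{i,a}\PP^{e_a(\lambda^i)},\qquad \cL_\bl=\mathop{\boxtimes}_{i,a}\cO(v_{i,a}),
\]
and let $\pi\colon Q_\bl\to\PP^d$ be the finite map that repeats each $z_\alpha$ as often as the size of $\alpha$.

\begin{proposition}\label{prop:graded}
If all parts of $\bl$ are at most $k$, then $\cF_{\le\bl}/\cF_{<\bl}\cong\pi_*\cL_\bl$.
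\end{proposition}

\begin{proof}
For two parts $\alpha,\beta$ of sizes $a,b$, consider the factor $(z_\alpha-z_\beta)^{2\min(a,b)}$ if their colors agree, and the factor $(z_\alpha-z_\beta)^{(a+b-k)_+}$ if their colors are $i$ and $i+1$, in this order. Let $\Delta_\bl$ be the product of all these factors, each pair of parts taken once. For a part $\alpha$ of color $i$ and size $a$, we have $an-\deg_{z_\alpha}\Delta_\bl=v_{i,a}$. By Lemmas~\ref{lem:adjacent} and~\ref{lem:divisible}, the map $f\mapsto\varphi_\bl(f)/\Delta_\bl$ embeds the quotient in $\pi_*\cL_\bl$. We must show that on $\mathbb A^d$, the image contains every polynomial that is symmetric in the $z_\alpha$ of each color and size.

First let $k=1$, and list the colors as $i_1\ge\dots\ge i_d$. For $\epsilon\in\{0,1\}$, put $c_j=\lfloor(i_j+\epsilon)/2\rfloor$ and group the indices by the value of $c_j$. Take a polynomial $h_\epsilon(t)$ that is symmetric in each group, and let $f_\epsilon$ be the antisymmetrization of
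\[
s_1^{c_1}\cdots s_d^{c_d}\;h_\epsilon(t)\prod_{j<j',\ c_j=c_{j'}}(t_j-t_{j'}).
\]
Up to a nonzero constant, this expression is the lexicographically leading term of $f_\epsilon$ in the variables $s_j$. The product $f_0f_1$ is symmetric and vanishes when two points coincide. Its leading term is a nonzero constant times $s_1^{i_1}\cdots s_d^{i_d}h_0h_1\Delta_\bl$. So it has degree at most $i_1\le m$ in each $s_j$ and is a section of $\cF_{\le\bl}$. The products $h_0h_1$ span a ring. This ring contains the power sums in the variables of color $0$, and those in the variables of any two adjacent colors together. It therefore contains the power sums of each color, as required.

For general $k$, we use $k$ rows. A part of size $a$ occupies the first $a$ rows if its color is even, and the last $a$ rows if its color is odd. For each row $c$, take the parts occupying it as colored variables, and choose a polynomial $h_c$ in them that is symmetric in each color. Let $f_c$ be a polynomial realizing $h_c$ in the case $k=1$. Multiply $f_1,\dots,f_k$ in disjoint sets of points and symmetrize. The result $f$ vanishes when $k+1$ points coincide, since two of them lie in the same row in every term. It has no coefficients of type larger than that of $\bl$.

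Let $\bmu$ have the same type as $\bl$. A term of $\varphi_\bmu(f)$ survives only if the points of each part lie in distinct rows. For each color $i$, this gives a $0/1$ matrix whose margins are $\mu^i$ and a rearrangement of the conjugate of $\lambda^i$. Such a matrix exists only if $\lambda^i$ dominates $\mu^i$, and it is unique if $\mu^i=\lambda^i$. Moreover, two parts share $\min(a,b)$ rows if their colors agree, and $(a+b-k)_+$ rows if their colors are adjacent. Thus $f$ is a section of $\cF_{\le\bl}$, and $\varphi_\bl(f)$ is a nonzero constant times $\Delta_\bl\prod_ch_c$. The products $\prod_ch_c$ span a ring containing the power sums in the $z_\alpha$ of color $i$ and size at least $a$, for all $i$ and $a$. Taking differences finishes the proof.
\end{proof}

\subsection{Vanishing of cohomology}
The line bundles $\cL_\bl$ can have nonzero $H^1$, so it is not clear that their global sections lift to $\cF$. We reduce this problem to a single color, where we can use two published results.

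\begin{itemize}
\item[(DS)] The ideal sheaf $\mathcal J$ of a union of $q$ linear subspaces of a projective space is $q$-regular. In particular, $H^1(\mathcal J(n))=0$ for $n\ge q-1$ (Derksen and Sidman \cite{DS}).
\item[(KR)] Let $V_l$ be the irreducible $SL_2$-module of dimension $l+1$, and let $\sum l_j\ge2D$. The multiplicity of $V_{\sum l_j-2D}$ in $\bigotimes_jV_{l_j}$ is $\sum_\mu\prod_a\binom{e_a(\mu)+v_a}{e_a(\mu)}$. Here $v_a=\sum_j\min(a,l_j)-2\sum_j\min(a,\mu_j)$, and $\mu$ runs over the partitions of $D$ with $v_a\ge0$ for all $a\ge1$ (Kirillov and Reshetikhin \cite{KR}).
\end{itemize}

In (KR), it suffices to require $v_a\ge0$ when $a$ is a part of $\mu$. Indeed, $v_0=0$, and $v_a$ is concave up to the smallest part, concave between consecutive parts, and nondecreasing beyond the largest part. So the multiplicity is $\sum_{\mu\vdash D}\prod_a\langle e_a(\mu),v_a\rangle$.

\begin{lemma}\label{lem:onecolor}
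Let $y_1,\dots,y_q\in\CC$ be distinct, with $q\le n+1$, and let $l_1,\dots,l_q\ge0$. Let $\cI\subseteq\cO_{\PP^D}(n)$ consist of the sections that vanish whenever $l_j+1$ variables equal $y_j$, for some~$j$. For a partition $\lambda$ of $D$, let $\cI_{\le\lambda}\subseteq\cI$ consist of the sections $g$ with $g|_\mu=0$ for all lexicographically larger $\mu$. Then $H^1(\cI_{\le\lambda})=0$.
\end{lemma}

\begin{proof}
By (DS), we have $H^1(\cI)=0$. Put $l_j=2D$ for $q<j\le N$. The space $H^0(\cI)$ is dual to the degree $D$ part of the quotient of $\CC[x_0,\dots,x_n]$ by the powers $(\sum_ix_iy_j^i)^{l_j+1}$, $j\le q$, of independent linear forms. So $h^0(\cI)$ is the coefficient of $T^D$ in $(1-T)\prod_{j=1}^N(1+T+\dots+T^{l_j})$. This is the multiplicity in (KR).

We have $\sum_{j\le N}\min(a,l_j)=aN-\sum_{j\le q}(a-l_j)_+$ for $a\le D$. By Lemma~\ref{lem:divisible}, the graded piece of $\cI$ at $\mu$ embeds in the direct image of the line bundle $\cL_\mu=\boxtimes_a\cO(v_a)$ on $\prod_a\PP^{e_a(\mu)}$. Hence
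\[
h^0(\cI)\le h^0(\cI_{\le\lambda})+h^0(\cI/\cI_{\le\lambda})\le\sum_\mu h^0(\cL_\mu)=h^0(\cI),
\]
where the last step is (KR). Thus $H^0(\cI)\to H^0(\cI/\cI_{\le\lambda})$ is onto, and $H^1(\cI_{\le\lambda})$ embeds in $H^1(\cI)=0$.
\end{proof}

\begin{proposition}\label{prop:vanishing}
For every configuration $\bl$, we have $H^1(\cF_{\le\bl})=0$.
\end{proposition}

\begin{proof}
By induction along the filtration, it suffices to show that $H^1(\cF_{\le\bl})\to H^1(\cL_\bl)$ is zero whenever all parts of $\bl$ are at most $k$. Suppose that $H^1(\cL_\bl)\ne0$. By the K\"unneth formula, exactly one pair $(i,a)$ with $e_a(\lambda^i)>0$ has $v_{i,a}<0$. Write $Q_\bl=Q'\times Q''$ and $\cL_\bl=\cL'\boxtimes\cL''$, where $Q'$ collects the factors of color $i$. Then $H^1(\cL_\bl)=H^1(\cL')\otimes H^0(\cL'')$. So a class vanishes if its restriction to $Q'\times\{y\}$ vanishes for general $y\in Q''$.

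Call a part of color $i\pm1$ \emph{active} if its size $b$ satisfies $b+\lambda^i_1>k$. Only the active parts contribute factors to $\Delta_\bl$ that link color $i$ to another color. Let $q_\pm$ be the number of active parts of color $i\pm1$. If $q_\pm>0$ and $b$ is the smallest of their sizes, then \eqref{eq:vacancy} gives
\[
0\le v_{i\pm1,b}\le bN-2bq_\pm-1 .
\]
Hence $2q_\pm\le N-1$, and there are at most $N-1=n+1$ active parts in total.

Fix a general $y\in Q''$. Apply Lemma~\ref{lem:onecolor} with $D=|\lambda^i|$, with the positions $y_j$ of the active parts, and with $l_j=k-b_j$, where the $b_j$ are their sizes. Given a local section of $\cF_{\le\bl}$, take its coefficient of the type of $\bl$, and place the parts of all colors other than $i$ at $y$. By Lemma~\ref{lem:adjacent} and the choice of the order, the result is a section of $\cI_{\le\lambda^i}$. We obtain a map $\cF_{\le\bl}\to\iota_*\cI_{\le\lambda^i}$, where $\iota\colon\PP^D\to\PP^d$ adds the fixed points. The map from $\cF_{\le\bl}$ to $\pi_*(\cL_\bl|_{Q'\times\{y\}})$ factors through it. Since $H^1(\cI_{\le\lambda^i})=0$, the induced map on $H^1$ is zero.
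\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
By Propositions~\ref{prop:graded} and~\ref{prop:vanishing}, we have $h^0(\cF)=\sum_\bl h^0(\cL_\bl)$.
\end{proof}

\section{A rational polytope for $\dim_\CC(R_{m,n}/C_{p,(m,n)})$}\label{sec:polytope}

For $u=(u_0,\dots,u_n)\in\RR_{\ge0}^{n+1}$, put $\sigma_j=u_{j-1}+u_j$ for $j\ge0$, where $u_j=0$ for $j\notin\{0,\dots,n\}$. For $r\ge1$, define
\begin{align*}
\mat_r(u)&=\max\Big\{\sum_{j\in J}\sigma_j\ \Big|\ |J|\le r,\ \text{no two elements of $J$ are consecutive}\Big\},\\
\bt_r(u)&=\max\big\{c_0\sigma_0+\dots+c_h\sigma_h\ \big|\ h\ge0,\ c_j\in\ZZ_{>0},\ c_0+\dots+c_h=r\big\},\\
\tp_r(u)&=\bt_r(u_n,\dots,u_0).
\end{align*}
We also set $\mat_0=0$.

\begin{definition}\label{def:polytope}
Let $P_{(m,n)}$ be the set of all $(u^0,\dots,u^m)\in(\RR_{\ge0}^{n+1})^{m+1}$ such that $\mat_1(u^i)\le1$ for all $i$, and
\[
\mat_r(u^i)+\bt_r(u^{i+1})\le r,\qquad \tp_r(u^i)+\mat_r(u^{i+1})\le r\qquad(0\le i<m,\ r\ge1).
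\]
\end{definition}

Only $r\le N/2$ is needed, because $\mat_r$ is constant for $r\ge\lfloor N/2\rfloor$ and $\bt_{r+1}\le\bt_r+\mat_1$. Each function above is a maximum of finitely many integral linear forms. So $P_{(m,n)}$ is a rational polytope, and it has dimension $(m+1)(n+1)$. For $m,n\ge1$, the inequalities with $r=1$ say that the coordinates on each triangle of $T_{m,n}$ add up to at most $1$. For $n=2$, each inequality with $r=2$ follows by adding two of these. Thus $P_{(m,0)}$ and $P_{(m,2)}$ are the polytopes of \cite{AEMS}.

\begin{example}
For $n=3$, the inequalities beyond the triangles are
\[
u^i_0+u^i_1+u^i_2+u^i_3+2u^{i+1}_0+u^{i+1}_1\le2,\qquad u^i_2+2u^i_3+u^{i+1}_0+u^{i+1}_1+u^{i+1}_2+u^{i+1}_3\le2 .
\]
\end{example}

\begin{lemma}\label{lem:count}
For $u\in\NN^{n+1}$ with $\mat_1(u)\le k$, there is a partition $\lambda(u)$ of $\sum u_j$ whose $r$ largest parts add up to $\mat_r(u)$, for all $r$. Let $\mu,\lambda,\mu'$ be partitions with parts at most $k$. The number of $u$ with $\lambda(u)=\lambda$ and
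\begin{equation}\label{eq:boundary}
\bt_r(u)+\mu_1+\dots+\mu_r\le rk,\qquad \tp_r(u)+\mu'_1+\dots+\mu'_r\le rk\qquad(r\ge1)
\end{equation}
is $\prod_a\langle e_a(\lambda),v_a\rangle$, where $v_a$ is given by \eqref{eq:vacancy} with $(\mu,\lambda,\mu')$ in place of $(\lambda^{i-1},\lambda^i,\lambda^{i+1})$.
\end{lemma}

\begin{proof}
A \emph{word} of length $L\ge0$ is a sequence $w=(w_0,\dots,w_L)$ in $\NN$ with $w_0=w_L=0$. Extend it by zeros, put $\sigma_j=w_j+w_{j+1}$, and define $\mat_r$, $\bt_r$, and $\tp_r$ as before. We identify $u$ with the word $(0,u_0,\dots,u_n,0)$ of length $N$.

Fix $a\ge1$ and consider words with $\mat_1\le a$. Such a word is determined by the multiset of the numbers $z_j=\sum_{i<j}(a-\sigma_i)$, which satisfy
\[
0=z_0\le z_1\le\dots\le z_L=aL-2\textstyle\sum w_j .
\]
If $z_j=z_{j+1}$, then deleting $w_j,w_{j+1}$ gives a word with $\mat_1\le a$ whose multiset has lost two copies of $z_j$. This also holds at the ends, since for example $\sigma_0=a$ forces $w_2=0$. Conversely, given an integer $J\in[0,z_L]$, let $j\le L$ be maximal with $z_j\le J$. Insert $y,a-y$ after $w_j$, where $y=a-w_j-(J-z_j)$. This \emph{insertion at $J$} adds two copies of $J$ to the multiset. Neither operation changes the largest element. Finally, $\mat_1<a$ means that the multiset has no repetitions. So every word with $\mat_1\le a$ arises from a unique word with $\mat_1<a$ by insertions at a unique multiset of points.

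Let $w$ arise from $w'$ by one insertion at $J$. The term $\sigma'_j$ is replaced by three terms $\sigma_-,a,\sigma_+$, where $\sigma_-=a-(J-z_j)$ and $\sigma_-+\sigma_+=\sigma'_j+a$. We claim that
\begin{equation}\label{eq:insert}
\begin{gathered}
\mat_{r}(w)=\mat_{r-1}(w')+a,\qquad \bt_r(w)=\max\{\bt_r(w'),\,ra-J\},\\
\tp_r(w)=\max\{\tp_r(w'),\,ra-(z_L-J)\}.
\end{gathered}
\end{equation}
A selection of nonconsecutive terms for $w'$ gains $a$ if we replace $\sigma'_j$ by $\sigma_-$ and $\sigma_+$, or add the middle term when $\sigma'_j$ is not selected. Conversely, take a nonempty selection for $w$. If it contains $\sigma_-$ and $\sigma_+$, merge them. If it contains exactly one of the three terms, drop that term. Otherwise, drop any term. In each case we lose at most $a$. This proves the first identity.

For the second, note that $ra-\bt_r$ is the minimum of $\sum_{i\le h}c_i(a-\sigma_i)$. The sums with $h<j$ agree for $w$ and $w'$, and those with $h\ge j$ are at least $J$ for both. For $w$, some sum is at most $J$: take all $c_i=1$ if $r\le j+1$, and otherwise take $c_0=\dots=c_j=1$ and $h=j+1$. This proves the second identity, and the third follows by reversal.

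Now undo the insertions in $u$ for $a=k,k-1,\dots,1$ in turn. We end at a zero word. By \eqref{eq:insert}, the partition $\lambda=\lambda(u)$ exists, and $e_a(\lambda)$ is the number of insertions at stage $a$. At that stage, the insertion points range over $[0,E_a]$, where $E_a=aN-2\sum_j\min(a,\lambda_j)$. Zero words satisfy \eqref{eq:boundary}. So by \eqref{eq:insert}, the word $u$ satisfies \eqref{eq:boundary} if and only if every insertion point $J$ at every stage $a$ satisfies
\[
\sum_j(a+\mu_j-k)_+\le J\le E_a-\sum_j(a+\mu'_j-k)_+ .
\]
There are $\langle e_a(\lambda),v_a\rangle$ multisets of $e_a(\lambda)$ such points. If $\lambda$ has at most $N/2$ parts, every choice of these multisets yields a word of length $N$. If it has more, there is no such word, and $v_a<0$ for the smallest part $a$.
\end{proof}

\begin{theorem}\label{thm:ehrhart}
For all $m,n,d\ge0$ and $p\ge1$, the dimension of $(R_{m,n}/C_{p,(m,n)})_d$ is the number of lattice points of $(p-1)P_{(m,n)}$ with coordinate sum $d$. Hence $\dim_\CC(R_{m,n}/C_{p,(m,n)})$ is the Ehrhart quasi-polynomial of $P_{(m,n)}$ evaluated at $p-1$, and it has degree $(m+1)(n+1)$.
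\end{theorem}

\begin{proof}
Sort the lattice points of $kP_{(m,n)}$ by the configuration $\bl=(\lambda(u^0),\dots,\lambda(u^m))$. Once $\bl$ is fixed, the columns can be chosen independently. The conditions on $u^i$ are $\lambda(u^i)=\lambda^i$ and \eqref{eq:boundary} with $\mu=\lambda^{i-1}$ and $\mu'=\lambda^{i+1}$. By Lemma~\ref{lem:count}, the count is the sum in Theorem~\ref{thm:formula}. The last statement is Ehrhart's theorem for rational polytopes.
\end{proof}

\section{Failure of polynomiality}\label{sec:period}

In this section, we fix integers $c\ge r\ge2$ and put
\[
m=2r-1,\quad M=2r+1,\quad N=n+2=Mc-2,\quad \nu=(m+1)(n+1),\quad \delta=4r(c-r).
\]

\begin{theorem}\label{thm:period}
The series $\sum_{k\ge0}\dim_\CC(R_{m,n}/C_{k+1,(m,n)})\,T^k$ has a pole of order $\delta+1$ at every primitive $m$-th root of unity. Hence every period of the quasi-polynomial in Theorem~\ref{thm:ehrhart} is divisible by~$m$.
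\end{theorem}

Let $W=(R_{m,n})_1$. For a polynomial function $h$ on $W$, let $\deg_xh$ be the degree in $\tau$ of $h(w+\tau x(s,t))$ for general $w,s,t$. By polarization, $F_k=\bigoplus_dF_{k,d}$ is the space of all $h$ with $\deg_xh\le k$. The series in the theorem is thus the Hilbert series of the graded ring $F=\bigoplus_kF_k$. We will write $F$ as a ring of invariants and find the points of $\Spec F$ that a root of unity fixes.

\subsection{Pencils of skew forms}
A \emph{pair} $(E,\omega)$ consists of a vector bundle $E$ of rank $M$ and degree $-1$ on the projective $t$-line and a pencil $\omega=\omega_0+s\omega_1$ with $\omega_0,\omega_1\in H^0((\Lambda^2E)(c))$. It is \emph{regular} if $\omega$ has rank $2r$ at every point of $\PP^1\times\PP^1$. An \emph{orientation} is an isomorphism $\det E\cong\cO(-1)$. We write $E=\bigoplus\cO(a_i)$ with $a_1\ge\dots\ge a_M$, and note that $a_1\ge0$. The generic bundle is $E_0=\cO^{2r}\oplus\cO(-1)$. Put $\cod E=h^1(\End E)-2h^1((\Lambda^2E)(c))$. Then $\cod E_0=0$, and Riemann--Roch gives
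\begin{equation}\label{eq:moduli}
2h^0((\Lambda^2E)(c))-h^0(\End E)+1=\nu-\cod E .
\end{equation}
This bounds the number of moduli of oriented pairs on $E$ that have no nontrivial automorphisms.

\begin{lemma}\label{lem:codim}
If $E\not\cong E_0$ and
\begin{equation}\label{eq:star}
a_i+a_{M+2-i}+c\ge0\qquad(2\le i\le M),
\end{equation}
then $\cod E\ge2$.
\end{lemma}

\begin{proof}
We have $\cod E=\sum_{i,j}(a_i-a_j-1)_+-\sum_{i\ne j}(-a_i-a_j-c-1)_+$. In the second sum, the terms with $i=1$ vanish, since $a_1+a_j\ge a_2+a_M$. For $i\ge2$, the term $(i,j)$ is at most the term $(M+2-i,j)$ of the first sum. Therefore
\[
\cod E\ge\sum_j(a_1-a_j-1)_++(a_2-a_M-1)_+ .
\]
As $E\not\cong E_0$, we have $a_1-a_M\ge2$. If the right side is at most $1$, then the $a_i$ are $a+1,a,\dots,a,a-1$ for some $a$. This contradicts $\deg E=-1$.
\end{proof}

If \eqref{eq:star} fails, then for some $1\le j\le r$,
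\begin{equation}\label{eq:block}
\text{the last $j$ columns of the matrix of $\omega$ are supported in the first $j$ rows.}
\end{equation}

For $g\in\Aut E$ with generalized eigenbundles $E_\xi$, and for $k,l\in\ZZ$, put
\[
\chi_{k,l}(g)=\prod_\xi\xi^{\,l\rk E_\xi-k\deg E_\xi}.
\]
These are all the characters of $\Aut E_0=(GL_{2r}\times\CC^*)\ltimes U$, where $U=H^0(\cO(1))^{2r}$. Let $V$ be the space of pencils on $E_0$. Let $\Gamma_{k,l}$ be the space of $h\in\CC[V]$ with $h(g\omega)=\chi_{k,l}(g)h(\omega)$ for all $g\in\Aut E_0$. We grade the ring $\Gamma=\bigoplus\Gamma_{k,l}=\CC[V]^{SL_{2r}\ltimes U}$ by $k$. The component of $\omega\in V$ in $\cO^{2r}\wedge\cO(-1)$ is a $2r\times2c$ matrix $v$ of scalars. Its first maximal minor $\Pi$ lies in~$\Gamma_{m,1}$.

\begin{proposition}\label{prop:ring}
The graded rings $\Gamma$ and $F$ are isomorphic.
\end{proposition}

\begin{proof}
\emph{Step 1: regular pairs.} By Kronecker's classification \cite{Tho}, the pencils in $\Lambda^2\CC^M$ of rank $2r$ for all $s\in\PP^1$ form a single $GL_M$-orbit. In a basis $e_0,\dots,e_r,f_1,\dots,f_r$, it is represented by
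\[
\omega^\circ=\sum_{j=1}^rf_j\wedge(e_j-se_{j-1}).
\]
The kernel at $s$ is spanned by the covector $e_i\mapsto s^i$, $f_j\mapsto0$. An element of the stabilizer preserves these kernels. So it preserves the span of the $f_j$ and acts on the quotient by a scalar. Comparing coefficients, we find that the stabilizer is generated by the scalings $(e_i,f_j)\mapsto(\tau e_i,\tau^{-1}f_j)$, of determinant $\tau$, and by the \emph{Hankel maps}
\[
e_i\mapsto e_i+\sum_j\phi_{i+j-1}f_j,\quad f_j\mapsto f_j\qquad(\phi_0,\dots,\phi_m\in\CC).
\]
Put $d_+=rc-1$ and $d_-=1-(r+1)c$, so that $d_+-d_-=N$. Every oriented regular pair is then locally isomorphic to the \emph{split pair} $(\cO(d_+)^{r+1}\oplus\cO(d_-)^r,\omega^\circ)$, whose sheaf of oriented automorphisms is $\cO(-N)^{m+1}$. This sheaf has no global sections, so oriented regular pairs have the fine moduli space $H^1(\cO(-N))^{m+1}$. Serre duality identifies this space with $W$, equivariantly for $SL_2\times SL_2$, in such a way that regluing at $t=0$ by $\phi=(1/t,0,\dots,0)$ adds $x(0,0)$.

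\emph{Step 2: special pairs.} Take the regular pair of $w\in W$, with a frame $e_i,f_j$ as above near $t=0$. For $\varepsilon\in\CC$, modify the bundle at $t=0$ by replacing $e_0,f_1$ with
\[
e'=te_0,\qquad f'=f_1/t+\varepsilon e_0 .
\]
Since $f'\wedge e'=f_1\wedge e_0$ and $f_1=tf'-\varepsilon e'$, we get a family of oriented pairs. For $\varepsilon\ne0$, the vectors $e',f'$ span the same module as $e_0+f_1/(\varepsilon t)$ and $f_1$. So the pair is regular, of class $w+x(0,0)/\varepsilon$. For $\varepsilon=0$, the rank drops exactly at $(s,t)=(0,0)$. Using $SL_2\times SL_2$, we do the same at every point $(s,t)$. We call the pairs obtained for $\varepsilon=0$ \emph{special}.

An oriented isomorphism between two special pairs at $(0,0)$ is given near $t=0$ by a Hankel map with $t^2\phi_0,t\phi_1,\phi_2,\dots,\phi_m$ regular. Hence the two vectors $w$ differ by an element of a fixed space of dimension at most $3$. Also, there are no nontrivial oriented automorphisms, because $H^0(\cO(2-N))=0$. So oriented special pairs depend on at least $\nu+2-3=\nu-1$ moduli.

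\emph{Step 3: splitting types.} Regular and special pairs satisfy \eqref{eq:star}. Otherwise, by \eqref{eq:block}, the Pfaffian of $\omega$ with the first row and column removed is zero. This means that all kernel covectors at a general $t$ kill the summand $\cO(a_1)$. But the subbundle that they kill is $\cO(d_-)^r$ for a regular pair, and $\cO(d_-+1)\oplus\cO(d_-)^{r-1}$ for a special pair. This contradicts $a_1\ge0>d_-+1$.

Now apply Lemma~\ref{lem:codim} and \eqref{eq:moduli}. The open set $W^\circ\subseteq W$ where $E\cong E_0$ has a complement of codimension at least $2$, and the general special pair has $E\cong E_0$. Let $\Sigma\subsetneq V$ be the locus of pencils that are not regular. It is irreducible, since evaluation $V\to\Lambda^2\CC^M$ at each point of $\PP^1\times\PP^1$ is onto and the skew matrices of rank less than $2r$ form an irreducible variety. By the count in Step~2, $\Sigma$ is a hypersurface $\{\varrho=0\}$, with $\varrho$ irreducible, and special pairs are dense in it.

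\emph{Step 4: semi-invariants.} Let $K\subset\Aut E_0$ be the subgroup of determinant $1$. Its characters are the restrictions of the $\chi_{k,l}$, which depend only on $k$. Its semi-invariants of weight $k$ form $\Gamma_k$. By Step~1, the classifying map $V\setminus\Sigma\to W^\circ$ is a $K$-torsor. Since $W^\circ$ has trivial Picard group, every character of $K$ is the weight of a unit on $V\setminus\Sigma$, hence of a power of $\varrho$. So $\varrho$ has weight $\pm1$, and the semi-invariants on $V\setminus\Sigma$ are the functions $\varrho^jh$ with $j\in\ZZ$ and $h\in\cO(W^\circ)=\CC[W]$.

For general $w,s,t$, the family of Step~2 lifts near $\varepsilon=0$ to an arc in $V$ through a general point of $\Sigma$. So $\deg_xh$ is the pole order of $h$ along $\Sigma$, multiplied by the order of contact of the arc with $\Sigma$. Taking $h$ linear shows that this order of contact is $1$. Thus $\varrho^jh$ is regular on $V$ if and only if $h\in F_j$. In particular $j\ge0$, and since $\Pi$ has positive weight, $\varrho$ has weight $+1$. Hence $\Gamma_k=\varrho^kF_k$.
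\end{proof}

\subsection{A reductive quotient}
We encode bundles by Kronecker modules and argue as in \cite{King}. Put $b=(r+1)d_+-rd_-$, which is larger than $d_+$. Let $A$ and $B$ be vector spaces of dimensions $M(b+1)+1$ and $Mb+1$. Let $\hat G=GL(A)\times GL(B)$ and $G=SL(A)\times SL(B)$. Consider the affine variety of all
\[
\eta\colon A\otimes\cO(b)\to B\otimes\cO(b+1),\qquad \omega\in H^0(\Lambda^2A\otimes\cO(2b+c))^2,\qquad \eta\,\omega=0 .
\]
If $\eta$ is surjective, then $(E,\omega)$ with $E=\ker\eta$ is a pair, and we recover $A=H^0(E^*(b))^*$ and $B=H^0(E^*(b-1))^*$. In this way, the $\hat G$-orbits with surjective $\eta$ correspond to the pairs with $a_1\le b$, and stabilizers correspond to automorphism groups. The character
\[
{\det}_A^{\,k-\kappa}\,{\det}_B^{\,\kappa},\qquad \kappa=k(b+1)-l,
\]
restricts to $\chi_{k,l}$ on each stabilizer, and we denote it by $\chi_{k,l}$ too. Let $Z^\circ$ be the smooth irreducible locus where $\eta$ is surjective with kernel isomorphic to $E_0$. Let $Z$ be the normalization of its closure. Then $\CC[Z]^G\subseteq\cO(Z^\circ)^G=\Gamma$.

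Let $h\in\CC[Z]^G\cap\Gamma_{k,l}$ be nonconstant. Then $k>0$ by Proposition~\ref{prop:ring}, and we put $\beta=l/k$. If $h(z)\ne0$ and a one-parameter subgroup $\gamma$ of $\hat G$ has a limit $\lim_{\tau\to0}\gamma(\tau)z$, then $\chi_{k,l}$ has nonnegative weight on $\gamma$. In particular, suppose that $z$ lies over a pair with $E=\bigoplus_iE^{(i)}$, and that the integers $\gamma_i$ satisfy $\gamma_i+\gamma_j\ge0$ whenever $\omega$ has a nonzero component in $E^{(i)}\wedge E^{(j)}$. Then
\begin{equation}\label{eq:HM}
\sum_i\gamma_i\big(\beta\rk E^{(i)}-\deg E^{(i)}\big)\ge0 .
\end{equation}

\begin{proposition}\label{prop:GIT}
For $h$ as above, $\eta$ is surjective at every point of $Z$ where $h\ne0$. Moreover, $\CC[Z]^G=\Gamma$. In particular, $\Gamma$ is finitely generated.
\end{proposition}

\begin{proof}
A general point of $Z$ is a regular pair. Its subbundle $\cO(d_-)^r$ defines subspaces of $A$ and $B$. Give them weight $1$, and give complements weight $-1$. The limit exists, so $r(\beta-d_-)\ge(r+1)(\beta-d_+)$. That is, $\beta\le b$, and so $\kappa>0$.

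Suppose that $h(z)\ne0$ and $\eta$ is not surjective, say at $t=0$. Then there are covectors $\psi\ne0$ on $B$ and $\alpha$ on $A$ with $\psi\eta=t\alpha$, and $\eta\omega=0$ gives $\alpha\omega=0$. Give $\ker\alpha$ and $\ker\psi$ weight $0$, and give complements weight $-1$. The limit exists, and the weight of $\chi_{k,l}$ is $-k$ if $\alpha\ne0$ and $-\kappa$ if $\alpha=0$. Both are negative, a contradiction.

So $z$ lies over a pair. This pair satisfies \eqref{eq:star}. Otherwise, \eqref{eq:block} allows the weights $(1^j,0,\dots,0,(-1)^j)$ on the summands $\cO(a_i)$ in \eqref{eq:HM}. This forces all $a_i$ to be equal, contrary to $\deg E=-1$. By Lemma~\ref{lem:codim} and \eqref{eq:moduli}, the complement of $Z^\circ$ in $\{h\ne0\}$ has codimension at least $2$. As $Z$ is normal,
\begin{equation}\label{eq:local}
\Gamma\subseteq\CC[Z]^G[h^{-1}].
\end{equation}

We next show that some nonconstant $h$ exists. The split pair defines a point $z_0=(\eta,\omega)$ in the closure of $Z^\circ$. It is fixed by a copy $H$ of $SL_2\times SL_2$ in $G\times SL_2\times SL_2$. Under $H$, each of $A=A_+\oplus A_-$ and $B=B_+\oplus B_-$ is a sum of two nonisomorphic irreducible modules, and $\dim B_+=\dim B_-=r(r+1)N$. Suppose that $0$ lies in the closure of $Gz_0$. By \cite[Corollary~4.5]{Kem}, an unstable vector fixed by a reductive subgroup is driven to $0$ by a one-parameter subgroup centralizing that subgroup. Here such a one-parameter subgroup lies in $G$ and acts with scalar weights $\alpha_\pm$ on $A_\pm$ and $\alpha'_\pm$ on $B_\pm$. We would have $\alpha'_\pm>\alpha_\pm$, $\alpha_++\alpha_->0$, and $\alpha'_++\alpha'_-=0$, which is impossible. So some nonconstant invariant does not vanish at $z_0$.

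By \eqref{eq:local}, the normal graded domain $\CC[Z]^G$ has dimension $\nu+1\ge2$, and every element of $\Gamma$ is regular on its spectrum away from the vertex. Hence $\Gamma=\CC[Z]^G$.
\end{proof}

\subsection{Fixed points and poles}
Let $\zeta$ be a primitive $m$-th root of unity, acting on $\Gamma_k$ by $\zeta^k$. Its fixed locus $Y\subseteq\Spec\Gamma$ is the zero set of all $\Gamma_k$ with $m\nmid k$.

\begin{lemma}\label{lem:fixed}
The set $Y\cap\{\Pi=0\}$ has dimension at most $\delta$.
\end{lemma}

\begin{proof}
Let $y\in Y$ be different from the vertex, and let $z$ lie in the closed $G$-orbit over $y$. Choose a nonconstant $h\in\Gamma_{k,l}$ with $h(y)\ne0$, and put $\beta=l/k$. By Proposition~\ref{prop:GIT}, $z$ lies over a pair $(E,\omega)$. Its automorphism group is reductive, because the orbit is closed. An element of $\hat G$ with $\det_A=\det_B=\zeta$ fixes $y$, so it preserves $Gz$. Hence the pair has an automorphism, which we may take to be semisimple, with
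\[
\prod_\xi\xi^{\rk E_\xi}=1,\qquad\prod_\xi\xi^{-\deg E_\xi}=\zeta .
\]

The pencil has components only in the bundles $E_\xi\wedge E_{1/\xi}$. For $\xi\ne\pm1$, put $\rho_\xi=\rk E_\xi-\rk E_{1/\xi}$. Applying \eqref{eq:HM} with both signs gives $\deg E_\xi-\deg E_{1/\xi}=\beta\rho_\xi$. Write $\beta=\beta'/\beta''$ in lowest terms, so that $\beta''$ divides every $\rho_\xi$. Let $\theta=\prod\xi^{\rho_\xi/\beta''}$, with one $\xi$ from each set $\{\xi,1/\xi\}$. Then $\theta^{\beta''}=\pm1$ and $\theta^{-\beta'}=\pm\zeta$. Since $m\ge3$ is odd, $m$ divides $\beta''$, and some $\rho_\xi$ is nonzero. We may therefore choose $\xi$ with $\rho_\xi\ge m$.

In particular, $\beta\notin\ZZ$. So $\omega$ does not lie in $\Lambda^2$ of a proper direct summand of $E$: otherwise \eqref{eq:HM}, applied with both signs to a line summand $\cO(a)$ of a complement, would give $\beta=a$. Thus $E_{1/\xi}\ne0$. As $\rk E=m+2$, it follows that $E=E'\oplus\cO(q)$ with $E'=E_\xi$ of rank $2r$, and that $\omega$ is given by some $v\in H^0(E'(q+c))^2$. Moreover, $\beta=(-1-2q)/m$. By \eqref{eq:HM} we have $\beta\ge a_1\ge0$, so $q\le-1$.

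Every line summand of $E'$ carries a nonzero component of $v$, so $H^1(E'(q+c))=0$. Let $\mathfrak a$ be the left ideal of endomorphisms of $E'$ that kill $v$. Its elements are nilpotent, since otherwise $v$ would lie in a proper direct summand. The torus scaling $E'$ and $\cO(q)$ inversely has the centralizer $(1+\mathfrak a)\times\CC^*$ in $\Aut(E,\omega)$. This centralizer is reductive, so $\mathfrak a=0$. Thus $v$ has trivial stabilizer in $\Aut E'$, and for given $E'$ and $q$ our pairs depend on at most
\[
2h^0(E'(q+c))-h^0(\End E')\le2\big(-1-q+2r(q+c+1)\big)-4r^2=\delta+2m(q+1)
\]
moduli. There are finitely many choices of $E'$ and $q$. Each pair accounts for finitely many orbits of the torus $\hat G/G$ in $\Spec\Gamma$. These orbits have dimension at most $1$, because $\chi_{0,1}$ is nontrivial on the scaling torus. So the pairs with $q\le-2$ contribute a set of dimension less than~$\delta$.

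If $q=-1$, then $a_1\le\beta=1/m$, so $E=E_0$. As $\mathfrak a=0$, the matrix $v$ has rank $2r$. These pairs are parametrized by the Grassmannian of $2r$-planes in $\CC^{2c}$, which has dimension $\delta$. The condition $\Pi=0$ defines a proper closed subset of it. So these pairs contribute dimension at most $\delta$ to $Y\cap\{\Pi=0\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:period}]
Let $Q$ be a finitely generated graded $\Gamma$-module. The pole order of its Hilbert series $H_Q(T)$ at $\zeta$ is at most $\dim(Y\cap\Supp Q)$. To see this, take homogeneous equations for $Y$ of degrees $k_i$ not divisible by $m$. Then $H_Q(T)\prod_i(1-T^{k_i})$ is the alternating sum of the Hilbert series of the Koszul homology modules. These modules are supported on $Y\cap\Supp Q$, and the product $\prod_i(1-T^{k_i})$ does not vanish at $\zeta$. By Lemma~\ref{lem:fixed}, the pole order is therefore at most $\delta$ if a power of $\Pi$ kills $Q$.

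We now compute $\Gamma[\Pi^{-1}]$. Write $\omega\in V$ as $(\omega',v)$, where $\omega'$ is the component in $\Lambda^2\cO^{2r}$. Where $\Pi\ne0$, a unique element of $GL_{2r}$ turns the first $2r$ columns of $v$ into the identity matrix. Call the remaining entries $v_1,\dots,v_\delta$. An element $u\in U$ acts by $\omega'\mapsto\omega'+v\wedge u$. The map $u\mapsto v\wedge u$ is injective. Indeed, if $v\wedge u=0$ with $u\ne0$, then the columns of $v$ lie in the span of the two coefficients of $u$, whereas $v$ has rank $2r\ge4$. So the quotient by $U$ is a vector bundle over $\CC^\delta$, which is trivial by the Quillen--Suslin theorem. We obtain a polynomial ring
\[
\Gamma[\Pi^{-1}]=\CC[\Pi^{\pm1}][v_1,\dots,v_\delta,\psi_1,\dots,\psi_{\nu-\delta}],
\]
where the $\psi_j$ are linear fiber coordinates. The $v_i$ are invariant, and the $\psi_j$ have character $\chi_{-2,0}$. After multiplying by powers of $\Pi$, we may assume that $\psi_j\in\Gamma$, with $\deg\psi_j\equiv-2\pmod m$.

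Consider the Koszul complex of the $\psi_j$ over $\Gamma$. Its higher homology is killed by a power of $\Pi$. Let $\bar\Gamma$ be the quotient of $\Gamma/(\psi_1,\dots,\psi_{\nu-\delta})$ by its $\Pi$-power torsion. By the first paragraph,
\[
H_\Gamma(T)\prod_j\big(1-T^{\deg\psi_j}\big)-H_{\bar\Gamma}(T)
\]
has a pole of order at most $\delta$ at $\zeta$. The ring $\bar\Gamma$ embeds in $\bar\Gamma[\Pi^{-1}]=\CC[\Pi^{\pm1},v_1,\dots,v_\delta]$. So it has dimension $\delta+1$ and is concentrated in degrees divisible by $m$. Hence $H_{\bar\Gamma}$ has a pole of order $\delta+1$ at $T=1$, and therefore at $T=\zeta$. The product does not vanish at $\zeta$. So $H_\Gamma=H_F$ has a pole of order $\delta+1$ there. Finally, the generating series of a quasi-polynomial with period $e$ has poles only at $e$-th roots of unity.
\end{proof}

Two matters are left open. Theorem~\ref{thm:period} does not classify the polynomial cases; for instance, it says nothing about $(3,3)$. Also, Theorem~\ref{thm:ehrhart} is an equality of Hilbert functions and does not provide a monomial basis.

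\begin{question}
Are there only finitely many pairs $(m,n)$ with $m,n\ge3$ for which the number $\dim_\CC(R_{m,n}/C_{p,(m,n)})$ is a polynomial in $p$?
\end{question}

\begin{question}
Are the lattice points of $(p-1)P_{(m,n)}$ the exponents of the standard monomials of $C_{p,(m,n)}$ for some monomial ordering?
\end{question}

\end{document}
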